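# Ensemble Dependence of the Free Energy Density Functional for Electrons at Finite System Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density functional theory at finite temperature is formulated in the Grand Canonical ensemble, but it is usually applied at fixed particle number. The resulting error is bounded here for electrons with Coulomb interaction in a box of side $L$. For any density that is bounded, fills the box, and has extensive Weizsäcker energy, the Canonical and Grand Canonical functionals are proved to differ by at most $CL(\ln L)^{64}$. The bound is uniform over any bounded range of temperatures, including zero, and requires neither weak coupling nor the absence of phase transitions. Per particle it is $N^{-2/3}$ up to logarithms, which is asymptotically smaller than a surface correction. The main step is a bound on the fluctuating electrostatic potential that does not depend on the external potential.

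## 1. Introduction and Motivation

Consider two systems with the same temperature $T$ and volume. One has exactly $N$ particles and the other has $N$ particles on average. Their free energies per particle are related by
$$
f_C-f_G=-\frac{T}{N}\ln P_N, \tag{1.1}
$$
where $P_N$ is the Grand Canonical probability of finding $N$ particles. Chakraborty, Dufty and Karasiev [1] estimated this difference as $O(N^{-1}\ln N)$ by a formal saddle-point argument, and evaluated it for the homogeneous ideal Fermi gas with $N\le64$. Their motivation was density functional theory (DFT), in which Mermin's Grand Canonical functional [2] is used for calculations at fixed $N$. They left the ensemble dependence of that functional for later work.

For ideal fermions the logarithmic estimate is rigorous, since Hoeffding's comparison theorem [3] gives $P_N\ge N^Ne^{-N}/N!$. Interactions can invalidate it. At phase coexistence in the two-dimensional Ising lattice gas, the total difference is an interface free energy and so is of surface order [4]. For electrons the energy need not be convex in the particle number [5], so the ensembles can differ even at $T=0$.

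Equivalence of the ensembles for Coulomb matter in the thermodynamic limit is due to Lieb and Lebowitz [6]. Less is known when the density is prescribed. Lewin, Lieb and Seiringer proved equivalence for the classical uniform electron gas [7]. Their quantum local density approximation concerns the Grand Canonical functional, and they left the Canonical case open [8]. Csirik passes from a Grand Canonical to a Canonical jellium state at a cost $O(L^2)$, without keeping the density fixed [9]. He also bounds the number fluctuations of Grand Canonical minimizers at $T=0$ [10]; for bulk densities that bound is $O(L^2)$. No earlier estimate below surface order is known to the author for the difference of the interacting functionals.

The objective here is such an estimate. The basic device is to move one particle between two copies of the system. It was used for classical minimizers by Di Marino, Lewin and Nenna [11]. Csirik used it for quantum minimizers [10], where he also introduced the emptied neighborhood that allows a fermion to be received. Here it is combined with the energy–entropy inequality [12] and with weights that depend on the electrostatic potential. Related potential estimates for classical Coulomb gases are due to Thoma [13] and to Cohen and Hernández [14].

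The next section defines the functionals and states the result. Section 3 bounds the potential fluctuations in an arbitrary external field. Section 4 uses this bound to construct a Canonical state with the prescribed density. Consequences for thermodynamics and DFT are given in Section 5, and three supporting derivations are in the Appendices.

## 2. Canonical and Grand Canonical Ensembles and Their Functionals

Atomic units are used, with $k_B=1$. Spin-$\frac12$ electrons are confined by hard walls to $\Omega=(0,L)^3$ and interact through $w(x)=1/|x|$. A state $\Gamma$ is a density operator on Fock space that commutes with the particle number. Its density, kinetic energy, interaction energy and entropy are $\rho_\Gamma$, $\mathcal K$, $\mathcal W$ and $S$. Set $\mathcal F=\mathcal K+\mathcal W-TS$, with $\mathcal F=+\infty$ if $\mathcal K$ is infinite. For a density $n$ with integer mass $N$,
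$$
F_G[n]=\inf_{\rho_\Gamma=n}\mathcal F(\Gamma),\qquad
F_C[n]=\inf_{\substack{\rho_\Gamma=n\\ \Gamma\text{ has }N\text{ particles}}}\mathcal F(\Gamma). \tag{2.1}
$$
The first is Mermin's functional. At $T=0$ the second is Lieb's functional [15].

Fix $\kappa\ge1$ and let $L\ge2\kappa$. The density $n$ is called *admissible* if $N$ is an integer, $\sqrt n\in H^1_0(\Omega)$, and
$$
n\le\kappa,\qquad \int|\nabla\sqrt n|^2\le\kappa L^3,\qquad \int_Qn\ge1\ \text{ for every cube }Q\subset\Omega\text{ of side }\kappa. \tag{2.2}
$$
Then $N$ is comparable to $L^3$. The density need not be uniform or slowly varying, and it need not come from an external potential. Throughout, $C$ and $c$ are positive constants that depend only on $\kappa$.

**Theorem.** *For every admissible $n$ and every $0\le T\le\kappa$,*
$$
0\le F_C[n]-F_G[n]\le C\,L\,(\ln L)^{64}. \tag{2.3}
$$

The lower bound is immediate from (2.1). The upper bound uses the following standard facts, in which $D(f,g)=\frac12\int f\,(w*g)$ and $D(f)=D(f,f)$.

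(a) The Gibbs principle for the ideal gas, and the Hoffmann-Ostenhof inequality [16], give
$$
S\le t\,\mathcal K+Ct^{-3/2}L^3\quad(t>0),\qquad \tfrac12\int|\nabla\sqrt{\rho_\Gamma}|^2\le\mathcal K. \tag{2.4}
$$

(b) Let $0\le\gamma\le1$ be a one-particle density matrix. Its quasi-free state has $\mathcal W\le D(\rho_\gamma)$. If $\operatorname{tr}\gamma=N$, there is also an $N$-particle state with density matrix $\gamma$ and $\mathcal W\le D(\rho_\gamma)$ [17].

(c) Fix a smooth radial probability density $\omega$ supported in the ball $B(0,\frac12)$. Put $w_1=\omega*\omega*w$ and $w_2=w-w_1$. Then $w_1$ is bounded and positive definite, and $0\le w_2\le w\,1_{B(0,1)}$. Let $\rho\geq0$ satisfy $w_2*\rho\le C$. Replacing $w$ by $w_1$ and completing the square gives Onsager's bound [18] for any $m$-particle state:
$$
\mathcal W(\Gamma_m)-2D(\rho_{\Gamma_m},\rho)+D(\rho)\ge-Cm. \tag{2.5}
$$

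Take $\gamma=(2\kappa)^{-1}\sqrt n\,\Pi\sqrt n$ in (b), where $\Pi$ is the Fermi sea of density $2\kappa$ [7]. Together with (a) and (c), this gives
$$
D(n)-CL^3\le F_G[n]\le F_C[n]\le D(n)+CL^3. \tag{2.6}
$$
The bounds on $F_G$ also hold for $(1+\varepsilon)n$ with $0\le\varepsilon\le1$.

By (2.6), it suffices to treat large $L$. It also suffices to treat $T>0$. Indeed $F_G$ decreases with $T$, while (2.4) gives $F_C^{T}\ge(1-T)F_C^{0}-CTL^3$ for $T<1$, so (2.3) passes to the limit $T\to0$.

## 3. Potential Fluctuations at Finite System Size

Let $0<T\le\kappa$. Let $\Gamma$ be the Grand Canonical equilibrium state in an external potential $v\in L^2(\Omega)$, with the chemical potential included in $v$. Its density $\rho$, of mass $\bar N$, is assumed to satisfy
$$
\int_{B(x,1)}\rho^2\le20\kappa^2,\qquad \int_Q\rho\ge\tfrac12 \tag{3.1}
$$
for all $x$ and all cubes $Q$ as in (2.2).

The state defines a random configuration $X$ of $m=m_X$ points, with counting measure $\hat n_X$. Averages are written $\langle\cdot\rangle$, and $\|A\|_p=\langle|A|^p\rangle^{1/p}$ for a random variable $A$. Define
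$$
\nu=\hat n_X-\rho,\qquad u=w*\omega*\nu,\qquad \phi_X=\omega*u=w_1*\nu,\qquad \Lambda_X=1+\sup_{\mathbb R^3}|\phi_X|.
$$
Both $u$ and $\phi_X$ have mean zero at each point.

**Proposition.** *Under (3.1), for every $p\ge\max(12,\ln L)$,*
$$
\|\Lambda_X\|_p\le Cp^{32}. \tag{3.2}
$$
*The constant does not depend on $v$.*

### 3.1 Electrostatic estimates

Conditions (3.1) imply
$$
\rho(B(x,r))\le Cr^{3/2}\ \ (r\le3),\qquad w_2*\rho\le C,\qquad w*\rho\le CL^2. \tag{3.3}
$$
They also imply $\rho(B(y,R))\ge cR^3$ for $y\in\overline\Omega$ and $10\kappa\le R\le L$.

Testing $\Delta\phi_X=-4\pi\,\omega*\omega*\nu$ against a smooth cutoff gives
$$
\hat n_X(B(x,R))\le CR^3\,(1+\Lambda_X/R^2),\qquad R\ge1. \tag{3.4}
$$
The kernel $w*\omega-w_1$ is nonnegative, bounded, and supported in $B(0,1)$. Hence $\phi_X-C\le u\le\phi_X+C\hat n_X(B(x,1))$. With (3.4), this yields
$$
|u|+|\nabla\phi_X|\le C\Lambda_X,\qquad \sum_{x'\in X}|\nabla w_1(x-x')|^2\le C\Lambda_X. \tag{3.5}
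$$
Averaging $\phi_X$ over a sphere of radius $2L$ about the center of the box gives
$$
|m-\bar N|\le2L\Lambda_X. \tag{3.6}
$$

Introduce the depth of the potential and its largest value at an electron,
$$
\Lambda_X^-=-\inf\phi_X,\qquad \lambda_X=\max_{x\in X}\phi_X(x)_+,
$$
with $\lambda_X=0$ if $X$ is empty. Let $R\ge1$, and let $f$ be a probability measure such that $\omega*f$ is at most $CR^{-3}$ and is supported in $B(x,CR)$. Then
$$
\int\phi_X\,df+\Lambda_X^-\le C\big(\phi_X(x)+\Lambda_X^-+R^2\big). \tag{3.7}
$$
To see this, note that $u+\Lambda_X^-+C\ge0$. Also $\omega*f\le C\,\omega*\sigma_x$, where $\sigma_x$ is the uniform probability density on a slightly larger ball centered at $x$. Finally, $\Delta\phi_X\le C$ gives $\int\sigma_x\phi_X\le\phi_X(x)+CR^2$.

The function $\phi_X$ vanishes at infinity and is subharmonic at distance more than $1$ from $X$. A positive maximum is therefore attained within distance $1$ of some electron $x$. Apply (3.7) with $R=1$ and $f$ the point mass at that maximum:
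$$
\Lambda_X\le C\,(1+\lambda_X+\Lambda_X^-). \tag{3.8}
$$
It remains to bound $\lambda_X$ and $\Lambda_X^-$.

### 3.2 Transfer of one electron

Let $Y$ be an independent copy of $X$. Let $G(x,X',Y)$ be a real weight that is symmetric in the points of $X'$ and in those of $Y$. It is assumed Lipschitz for fixed particle numbers, with bounds polynomial in those numbers.

For $0<r\le1$ there is a function $0\le\theta(x,Y)\le1$, equal to $1$ when $\operatorname{dist}(x,Y)\ge3r$, such that for all $s\ge0$
$$
\begin{aligned}
\Big\langle\sum_{x\in X}G^2\theta\,\big[\phi_X(x)-\phi_Y(x)-w_2*\hat n_Y(x)\big]\Big\rangle
\le{}&C\Big\langle\sum_{x\in X}\big[(r^{-2}+s)G^2+|\nabla G|^2\big]\Big\rangle\\
&+Ce^{-s}\mathcal B.
\end{aligned}\tag{3.9}
$$
Here $G=G(x,X\setminus x,Y)$, the gradient is taken in all coordinates, and
$$
\mathcal B=\Big\langle(m_X+1)\sum_{y\in Y}G^2(y,X,Y\setminus y)\Big\rangle .
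$$
This is proved in Appendix A.1. It states that moving an electron from one copy to the other cannot lower the free energy. The electron keeps its position, so $v$ cancels.

Now fix $p\ge\max(12,\ln L)$ and set
$$
\Lambda=\|\Lambda_X\|_{2p},\qquad \delta=\tfrac1{32},\qquad r=\Lambda^{-1/3},\qquad R^2=\Lambda^{1-\delta},\qquad s=p\ln\Lambda .
$$
The aim of the next three subsections is
$$
\|\Lambda_X\|_p\le Cp\,\Lambda^{1-\delta}. \tag{3.10}
$$
This is trivial for bounded $\Lambda$. It may therefore be assumed that $R\ge10\kappa$ and $\rho(B(x,3r))\le\frac12$.

Since $L\le e^p$, fixed powers of $L$ can be absorbed in $C^p$. For both weights used below, (3.4) gives $\mathcal B\le CL^6(C\Lambda)^p$. Thus $e^{-s}\mathcal B\le C^p$, and also $r^{-2}+s\le Cp\Lambda^{3/4}$.

### 3.3 The potential at the electrons

Choose $G^2=\phi_X(x)_+^{p-1}$ and average first over $Y$. Then $\langle\theta\rangle\ge\frac12$ and $\langle w_2*\hat n_Y\rangle\le C$. Since $\langle\phi_Y(x)\rangle=0$, the Cauchy–Schwarz inequality and (3.3) give
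$$
|\langle\theta\phi_Y(x)\rangle|=|\langle(1-\theta)\phi_Y(x)\rangle|\le Cr^{3/4}\Lambda=C\Lambda^{3/4}.
$$
By (3.5), $|\nabla G|^2\le Cp^2\Lambda_X^2\,\phi_X(x)_+^{p-3}$. Writing $\phi_+$ for $\phi_X(x)_+$, inequality (3.9) becomes
$$
\Big\langle\sum_x\phi_+^p\Big\rangle\le Cp\Lambda^{3/4}\Big\langle\sum_x\phi_+^{p-1}\Big\rangle+Cp^2\Big\langle\Lambda_X^2\sum_x\phi_+^{p-3}\Big\rangle+C^p .
$$
By Young's inequality, the left side is at most
$$
(Cp\Lambda^{3/4})^p\bar N+(Cp^2)^{p/3}\langle m\Lambda_X^{2p/3}\rangle+C^p .
$$
Since $m\le CL^3\Lambda_X$ and $\frac23+\frac1p\le\frac34$, it follows that
$$
\|\lambda_X\|_p\le Cp\,\Lambda^{3/4}. \tag{3.11}
$$

If $R>L$, then $\Lambda_X^-\le\sup w*\rho\le CR^2$, and (3.10) follows from (3.8). Assume from now on that $R\le L$.

### 3.4 The mean square potential

Let $h$ be smooth and supported in a ball of radius $24R$, with $0\le h\le C$ and $|\nabla h|\le C/R$. Write $\int h\phi_X\,d\nu=\int u\;\omega*(h\nu)$. Replacing $\omega*(h\nu)$ by $h\,(\omega*\nu)$ makes a pointwise error of at most $CR^{-1}\omega*(\hat n_X+\rho)$. Integration by parts, with (3.4) and (3.5), then gives
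$$
\int h\phi_X\,d\nu=\frac1{4\pi}\int h|\nabla u|^2-\frac1{8\pi}\int u^2\Delta h+O(R^3\mathcal E_X), \tag{3.12}
$$
where $\mathcal E_X=(\lambda_X+\Lambda_X/R)(1+\Lambda_X/R^2)$. In addition, (3.4) and (3.11) give
$$
\int h\,(\phi_X)_+\,d\hat n_X\le CR^3\mathcal E_X,\qquad \langle\mathcal E_X\rangle\le Cp\Lambda^{3/4+\delta}. \tag{3.13}
$$

Let $\sigma\le CR^{-3}$ be a smooth radial probability density, supported in $B(0,3R)$ and at least $cR^{-3}$ on $B(0,2R)$. Define $\mathcal Q=\sigma*\langle u^2\rangle$. The claim is
$$
\sup\mathcal Q\le Cp\,\Lambda^{2-2\delta}. \tag{3.14}
$$

The function $\mathcal Q$ vanishes at infinity and is subharmonic at distance more than $4R$ from $\Omega$. It therefore has a maximum at a point $y_0$ within $4R$ of $\Omega$. Let $\sigma'$ be a smooth radial probability density supported in $20R\le|x|\le21R$, and take
$$
h=R\;w*(\sigma-\sigma*\sigma')(\cdot-y_0).
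$$
By Newton's theorem, $h$ has the properties required above, and $h\ge\frac1{13}-\frac1{20}$ on $B=B(y_0,10R)$. Moreover,
$$
\int\langle u^2\rangle\Delta h=4\pi R\,\big[\sigma'*\mathcal Q(y_0)-\mathcal Q(y_0)\big]\le0.
$$
Average (3.12), using (3.13) and $\langle\int h\phi_X\rho\rangle=0$. This gives $\langle\int_B|\nabla u|^2\rangle\le CR^3\langle\mathcal E_X\rangle$. Let $\bar u$ be the spatial mean of $u$ on $B$, and let $\xi^2$ be the spatial mean of $(u-\bar u)^2$. Poincaré's inequality yields
$$
\langle\xi^2\rangle\le CR^2\langle\mathcal E_X\rangle\le Cp\Lambda^{7/4}. \tag{3.15}
$$

Next take a standard cutoff $h$ that equals $1$ on $B(y_0,5R)$ and is supported in $B(y_0,9R)$. Then $\int h\rho\ge cR^3$. Drop the gradient term in (3.12), and use (3.13) and $\int\Delta h=0$:
$$
\int h\phi_X\rho\le CR^3\mathcal E_X+\frac1{8\pi}\int(u^2-\bar u^2)\Delta h\le CR^3\mathcal E_X+CR\Lambda_X\xi .
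$$
The left side equals $\int u\;\omega*(h\rho)$, which is at least $\bar u\int h\rho-CR^3\xi$. Hence
$$
\bar u\le C\mathcal E_X+C\xi\,(1+\Lambda_X/R^2).
$$
Because $\langle\bar u\rangle=0$, it follows that $\langle|\bar u|\rangle=2\langle\bar u_+\rangle\le Cp\Lambda^{7/8+\delta}$. Interpolation gives
$$
\langle\bar u^2\rangle\le\langle|\bar u|\rangle^{2/3}\langle\bar u^4\rangle^{1/3}\le Cp\Lambda^{23/12+2\delta/3}=Cp\Lambda^{2-2\delta}.
$$
Since $\mathcal Q(y_0)\le C\langle\bar u^2+\xi^2\rangle$, this proves (3.14).

### 3.5 The depth of the potential

For $y\in\mathbb Z^3\cap\overline\Omega$, let $\chi$ be a standard cutoff that equals $1$ on $B(y,R)$ and is supported in $B(y,2R)$. Set $h=\chi^2$ and
$$
Z_y(Y)=-\int h\phi_Y\rho\Big/\int h\rho .
$$
A negative minimum of $\phi_Y$ is attained within distance $1$ of $\Omega$, because $\phi_Y$ is superharmonic elsewhere. Apply (3.7) at that minimum, with $f=h\rho/\int h\rho$ for a nearby $y$. The result is
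$$
\Lambda_Y^-\le\max_y(Z_y)_++CR^2. \tag{3.16}
$$

Fix $y$, write $Z=Z_y(Y)$, and use (3.9) with $G^2=h(x)Z_+^{p-1}$. This time average first over $X$. For every $Y$, equations (3.12)–(3.14) give
$$
\begin{aligned}
\Big\langle\int h\theta\phi_X\,d\hat n_X\Big\rangle_X
&\ge\Big\langle\int h\phi_X\,d\nu-\int h(\phi_X)_+\,d\hat n_X\Big\rangle\\
&\ge-CR\sup\mathcal Q-CR^3\langle\mathcal E_X\rangle\ \ge\ -CR^3p\Lambda^{1-\delta}.
\end{aligned}
$$
By (3.3), both $r^{-3/2}\int h\rho\,(1-\theta)$ and $\int h\rho\,(w_2*\hat n_Y)$ are at most $C\hat n_Y(B(y,3R))$. Therefore
$$
-\int h\rho\,\theta\,(\phi_Y+w_2*\hat n_Y)\ge Z\int h\rho-CR^3\mathcal E'_Y,
$$
where $\mathcal E'_Y=(1+r^{3/2}\Lambda_Y)(1+\Lambda_Y/R^2)$. This error satisfies $\|\mathcal E'_Y\|_p\le C\Lambda^{1/2+\delta}$.

By (3.5), the squared gradient of $Z$ in the coordinates of $Y$ is at most $C\Lambda_Y$. After division by $\int h\rho\ge cR^3$, inequality (3.9) becomes
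$$
\langle Z_+^p\rangle\le C\big\langle(p\Lambda^{1-\delta}+\mathcal E'_Y)Z_+^{p-1}\big\rangle+Cp^2\langle\Lambda_YZ_+^{p-3}\rangle+C^p .
$$
Hölder's inequality now gives $\|Z_+\|_p\le Cp\Lambda^{1-\delta}$. The maximum over $y$ costs a factor $(CL^3)^{1/p}\le C$. Hence (3.16) yields $\|\Lambda_X^-\|_p\le Cp\Lambda^{1-\delta}$. With (3.8) and (3.11), this proves (3.10).

### 3.6 Iteration

Applying (3.10) for $p,2p,\dots,2^{j-1}p$ gives
$$
\ln\|\Lambda_X\|_p\le\sum_{i<j}(1-\delta)^i\ln(2^iCp)+(1-\delta)^j\ln\|\Lambda_X\|_{2^jp}.
$$
The Grand partition function is finite for every chemical potential, so $m$ has exponential moments. Also $\Lambda_X\le1+C(m+\bar N)$. Hence $\|\Lambda_X\|_p$ grows at most linearly in $p$, with a constant that may depend on $v$, $T$ and $L$. The last term therefore vanishes as $j\to\infty$. The sum is at most $32\ln p+C$, which proves the Proposition.

## 4. Equivalence of the Ensembles for Large Systems

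The construction starts from a Grand Canonical state whose density is slightly too large. The surplus electrons are then removed, and their density is restored by a small additional component.

Take $p=\ln L$ in (3.2). By Markov's inequality there is $b=C(\ln L)^{32}$ such that every equilibrium state satisfying (3.1) has
$$
\|\Lambda_X\|_2\le b,\qquad \operatorname{Prob}(\Lambda_X>b)\le L^{-100}. \tag{4.1}
$$
Set $\varepsilon=4Lb/N$ and $n_+=(1+\varepsilon)n$. For large $L$, $\varepsilon$ is small and comparable to $b/L^2$. Thus $\varepsilon L^3b$ and $\varepsilon^2L^5$ are both at most $CLb^2$.

### 4.1 Grand Canonical ensemble

For each $\alpha>0$, Appendix A.3 provides an equilibrium state $\Gamma$ whose potential and density are related by
$$
v=(\rho-n_+)/\alpha .
$$
As $\alpha\to0$, $\rho\to n_+$ in $L^2$. For small $\alpha$, conditions (3.1) hold and $\mathcal K(\Gamma),S(\Gamma)\le CL^3$.

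The Gibbs principle and $n=(\rho-\alpha v)/(1+\varepsilon)$ give
$$
\mathcal F(\Gamma)\le F_G[n]+\int v\,(n-\rho)\le F_G[n]-\frac{\varepsilon}{1+\varepsilon}\int v\rho .
$$
Inserting one electron, as in Appendix A.2, shows that
$$
-\int v\rho\le2D(\rho)+CL^3b. \tag{4.2}
$$
Since $D(\rho)\to(1+\varepsilon)^2D(n)$ and $D(n)\le CL^5$, it follows that
$$
\limsup_{\alpha\to0}\,[\mathcal F(\Gamma)-D(\rho)]\le F_G[n]-D(n)+CLb^2. \tag{4.3}
$$

### 4.2 Canonical ensemble

Write $\Gamma=\sum_mP_m\Gamma_m$, where $\Gamma_m$ is normalized, has $m$ particles, and has density matrix $\gamma_m$ and density $\rho_m$. Call $m$ *good* if $|m-\bar N|\le2Lb$, and *bad* otherwise. For small $\alpha$, every good $m$ satisfies $Lb\le m-N\le7Lb$. By (3.6) and (4.1),
$$
P_{\rm bad}\le L^{-100},\qquad \sum_{\rm bad}mP_m\le CL^{-47}. \tag{4.4}
$$

Put $\tau=N/\bar N$ and $a_m=N/m$. For good $m$, let $\Gamma_m'$ be obtained from $\Gamma_m$ by tracing out $m-N$ particles. Its density matrix is $a_m\gamma_m$, and
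$$
\mathcal W(\Gamma_m')\le a_m^2\mathcal W(\Gamma_m),\qquad S(\Gamma'_m)\ge a_mS(\Gamma_m). \tag{4.5}
$$
The entropy inequality holds because, by strong subadditivity [19], the entropy of the $j$-particle reduced state is concave in $j$ and vanishes at $j=0$.

Let $c_m=\tau(1-a_m)$ for good $m$ and $c_m=\tau$ for bad $m$. Define
$$
q=1-\tau P_{\rm good},\qquad \gamma_*=q^{-1}\sum_mP_mc_m\gamma_m .
$$
The quantities $q$, $1-\tau$ and, for good $m$, $1-a_m$ are all comparable to $\varepsilon$. Direct substitution gives $\operatorname{tr}\gamma_*=N$. Furthermore,
$$
q-\sum_mP_mc_m\ge\tau\Big[\sum_{\rm good}P_m\frac{(m-N)^2}{mN}-P_{\rm bad}\Big]>0,
$$
so $0\le\gamma_*\le1$. Let $\Gamma_*$ be the $N$-particle state given by fact (b) for $\gamma_*$, with density $\rho_*$. The Canonical trial state is
$$
\Gamma_C=\tau\sum_{\rm good}P_m\Gamma_m'+q\,\Gamma_* . \tag{4.6}
$$
Its density matrix is exactly $\tau$ times that of $\Gamma$. Its density is therefore $\tau\rho$, and $\mathcal K(\Gamma_C)\le\mathcal K(\Gamma)$.

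*Entropy.* The distribution $P_m$ has entropy at most $1+\ln(1+\bar N)$. Equation (2.4) with $t=L^{-3}$ gives $\sum_{\rm bad}P_mS(\Gamma_m)\le C$. Concavity of the entropy and (4.5) then yield
$$
S(\Gamma_C)\ge S(\Gamma)-C\varepsilon L^3-C\ln L. \tag{4.7}
$$

*Interaction.* Let $J_m\ge-Cm$ be the left side of (2.5), so that $\sum_mP_mJ_m=\mathcal W(\Gamma)-D(\rho)$. Likewise, $\mathcal W(\Gamma_C)-D(\tau\rho)$ is the average of the same expression, with background $\tau\rho$, over the components of (4.6).

By (4.5), the component $\Gamma_m'$ contributes at most
$$
a_m^2J_m+2a_m(a_m-\tau)D(\rho_m-\rho,\rho)+(a_m-\tau)^2D(\rho).
$$
Let $\langle\cdot\rangle_m$ denote the average in $\Gamma_m$. Since $w_1*(\rho_m-\rho)=\langle\phi_X\rangle_m$ and $w_2*\rho\le C$,
$$
|D(\rho_m-\rho,\rho)|\le CL^3\langle\Lambda_X\rangle_m
$$
for good $m$. Also $\tau a_m^2J_m\le J_m+C\varepsilon L^3$. With (4.1) and (4.4), the total contribution of the good components is at most
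$$
\mathcal W(\Gamma)-D(\rho)+C\varepsilon L^3b+C\varepsilon^2L^5 .
$$

The remaining component contributes at most $qD(\rho_*-\tau\rho)$. As $\rho_*$ and $\tau\rho$ have equal mass,
$$
\rho_*-\tau\rho=d-\frac{\rho}{\bar N}\int d,\qquad d=q^{-1}\sum_mP_mc_m(\rho_m-\rho).
$$
From (4.1) and (4.4), $q^{-1}\sum_mP_mc_m\langle\Lambda_X\rangle_m\le Cb$. Hence $|w_1*d|\le Cb$, and (3.6) gives $|\int d|\le CLb$.

For the short-range part, $|d|\le C\rho+q^{-1}\rho_{\rm bad}$, where $\rho_{\rm bad}=\sum_{\rm bad}P_m\rho_m\le\rho$. Interpolating between (4.4) and (3.1) bounds $\rho_{\rm bad}$ by $CL^{-9}$ in $L^{5/3}$ of any unit ball. Since $w_2\in L^{5/2}$ and $q^{-1}\le CL^2$, it follows that $|w_2*d|\le C$.

Together with $w*\rho\le CL^2$, these bounds give $|w*(\rho_*-\tau\rho)|\le Cb$. Thus $qD(\rho_*-\tau\rho)\le CqNb\le CLb^2$.

Collecting the kinetic, entropy and interaction terms,
$$
\mathcal F(\Gamma_C)-D(\tau\rho)\le\mathcal F(\Gamma)-D(\rho)+CLb^2. \tag{4.8}
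$$
Now let $\alpha\to0$, so that $\tau\rho\to n$ in $L^2$. The states $\Gamma_C$ have bounded kinetic energy. By the compactness described in Appendix A.3, a subsequence converges to an $N$-particle state with density $n$, and $\mathcal F$ does not increase in the limit. Equations (4.3) and (4.8) give $F_C[n]\le F_G[n]+CLb^2$, which proves the Theorem.

## 5. Relationship to Thermodynamics and Density Functional Theory

Consider electrons at $0<T\le\kappa$ in any external potential $v\in L^2(\Omega)$, such as that of point nuclei or a uniform background. Choose the chemical potential so that the mean particle number is $N$, and let $n$ be the Grand Canonical density. Then
$$
Nf_G=F_G[n]+\int vn,\qquad Nf_C\le F_C[n]+\int vn .
$$
If $n$ is admissible, the Theorem and (1.1) give
$$
0\le f_C-f_G\le C\,N^{-2/3}(\ln N)^{64}. \tag{5.1}
$$
This is a rigorous estimate, for interacting electrons, of the difference considered in [1]. By (3.6) and (4.1), the particle number also stays within $CL(\ln L)^{32}$ of its mean, except with probability at most $L^{-100}$.

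For DFT, the Theorem separates system-size dependence from ensemble dependence. Any expansion of $F_G$ along admissible densities into a bulk term and a surface term of order $L^2$ holds for $F_C$ with the same coefficients. Any error bound for $F_G$, including the local density approximation of [8], holds for $F_C$ after adding (2.3). Finally, a Canonical calculation whose density is admissible has its free energy reproduced to this accuracy by the Grand Canonical functional evaluated at that density.

In (5.1), admissibility of the equilibrium density is a hypothesis. The Canonical functional is taken over mixed states, and the estimate is asymptotic rather than a numerical bound for small $N$. The power of the logarithm has not been optimized. Whether the factor $L$ is necessary for some admissible densities, or the formal rate of [1] holds for all of them, is not decided here.

## Appendices

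### A.1 Derivation of the transfer inequality

Let $\Gamma\propto e^{-\mathcal H/T}$ be an equilibrium state, with eigenvectors $\Psi_j$, energies $E_j$ and probabilities $\pi_j$. Apply $-x\le s+e^{-s}e^{-x}$ to the operator $(\mathcal H-E_j)/T$ in the vector $A\Psi_j$, and sum over $j$. This gives a form of the energy–entropy inequality [12]:
$$
-\sum_j\pi_j\big(A\Psi_j,(\mathcal H-E_j)A\Psi_j\big)\le T\big[s\langle A^*A\rangle+e^{-s}\langle AA^*\rangle\big]. \tag{A.1}
$$
It is used here for two uncoupled copies of the system.

Let $g$ be smooth, real and supported in $B(0,r)$, with $\int g^2=1$ and $\int|\nabla g|^2\le Cr^{-2}$. Let $\zeta_z(Y)$ vanish when $\operatorname{dist}(z,Y)\le r$, equal $1$ when this distance is at least $2r$, and be linear in the distance in between. Then $|\nabla\zeta_z|\le1/r$. Define
$$
M_z=g(x-z)\,\zeta_z(Y)\,G(x,X\setminus x,Y),\qquad \theta(x,Y)=\int g^2(x-z)\,\zeta_z^2(Y)\,dz .
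$$

On the sector with $k$ particles in the first copy and $l$ in the second, put
$$
A_z=\sqrt{k(l+1)}\;\mathcal P\,M_z .
$$
Here $x$ is the position of the last particle of the first copy. The projection $\mathcal P$ antisymmetrizes that particle, with its spin, together with those of the second copy.

On the support of $M_z$, the particle $x$ lies in $B(z,r)$ and no particle of $Y$ does. The $l+1$ terms of the antisymmetrization therefore have disjoint supports, and no cross terms occur in the norm or the energy. Thus $\|A_z\Psi\|^2=k\|M_z\Psi\|^2$.

For an eigenvector $\Psi$ of energy $E$, multiply the Schrödinger equation by $M_z^2\overline\Psi$ and integrate by parts. This gives
$$
\big(A_z\Psi,(\mathcal H-E)A_z\Psi\big)=k\int|\Psi|^2\Big\{\tfrac12|\nabla M_z|^2+M_z^2\big[w*\hat n_Y(x)-w*\hat n_{X\setminus x}(x)\big]\Big\}.
$$
The adjoint of $A_z$ is $\sqrt{k(l+1)}\,M_z$ followed by a projection, so
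$$
\langle A_zA_z^*\rangle\le\Big\langle(m_X+1)\sum_{y\in Y}M_z^2(y,X,Y\setminus y)\Big\rangle .
$$
Finally, $w\ge w_1$ implies
$$
w*\hat n_{X\setminus x}(x)-w*\hat n_Y(x)\ge\phi_X(x)-\phi_Y(x)-w_2*\hat n_Y(x)-w_1(0).
$$
Substitution in (A.1) and integration over $z$ give (3.9). For the two weights used in Section 3, the sums over sectors converge because $m$ has exponential moments.

### A.2 Insertion of one electron

Fix $r=c$ so that $\rho(B(z,2r))\le\frac12$. Then $\langle\zeta_z^2\rangle\ge\frac12$. Apply (A.1) to a single copy, with $s=0$ and $A=a^\dagger(f_z)\zeta_z$, where $f_z=g(\cdot-z)\sqrt\rho$ is given spin up. The supports are again disjoint, and $\langle AA^*\rangle\le\int f_z^2$. Hence
$$
-\langle\zeta_z^2\rangle\int\big(\tfrac12|\nabla f_z|^2+vf_z^2\big)\le\Big\langle\zeta_z^2\int f_z^2\,(w*\hat n_Y)\Big\rangle+C\int f_z^2 .
$$
Use $w*\hat n_Y\le w*\rho+\Lambda_Y+w_2*\hat n_Y$, divide by $\langle\zeta_z^2\rangle$, and integrate over $z$:
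$$
-\int v\rho\le2D(\rho)+\tfrac12\int|\nabla\sqrt\rho|^2+C\bar N\langle\Lambda_Y\rangle .
$$
Equation (4.2) follows from (2.4), (4.1) and $\mathcal K(\Gamma)\le CL^3$.

### A.3 Equilibrium states with approximately prescribed density

By (2.4), $\mathcal F\ge\frac12\mathcal K+\mathcal W-CL^3$. The kinetic energy operator on Fock space has compact resolvent and dominates a multiple of $m^{5/3}L^{-2}$. A sequence of states with bounded $\mathcal K$ therefore has a subsequence that converges in trace norm, with densities converging in $L^1$. The densities are bounded in $L^3$ by (2.4) and Sobolev's inequality, so they also converge in $L^2$.

The functional $\mathcal F$ is convex and lower semicontinuous. Indeed, up to a constant it is $T$ times the relative entropy with respect to the equilibrium state for $v=0$. Consequently the regularized functional
$$
\mathcal F(\Gamma)+\frac1{2\alpha}\int(\rho_\Gamma-n_+)^2,
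$$
of the Moreau–Yosida type used in [20], has a minimizer $\Gamma$, with density $\rho$.

Vary $\Gamma$ along segments toward other states. By convexity, $\Gamma$ minimizes $\mathcal F+\int v\rho_\Gamma$ with $v=(\rho-n_+)/\alpha\in L^2$. It is therefore the equilibrium state for this potential.

The minimum value is at most $F_G[n_+]\le D(n_+)+CL^3$. Hence $\int(\rho-n_+)^2\le C\alpha L^5$, and (3.1) holds for small $\alpha$. By (2.5), $\mathcal W(\Gamma)\ge D(\rho)-CL^3$, and $D(\rho)\to D(n_+)$. It follows that $\mathcal K(\Gamma)\le CL^3$ for small $\alpha$, and then $S(\Gamma)\le CL^3$ by (2.4).
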